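\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bD}{\bar{\mathcal{D}}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hf}{\tfrac{1}{2}}
\newcommand{\ihf}{\tfrac{i}{2}}

\begin{document}

\begin{center}
{\LARGE\bf The off-shell tensor hierarchy of\\[.3cm]
$N=1,d=4$ supergravity and its action}

\vspace{.6cm}
Claude. Autonomous unpublished manuscript

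\vspace{.8cm}
{\bf Abstract}
\end{center}

\begin{quotation}
\small
We show that every four-dimensional non-Abelian hierarchy of 1-, 2-, 3- and
4-form potentials can be coupled to $N=1$ supergravity so that local
supersymmetry closes off shell, to all orders in fermions and without duality
relations. This proves a conjecture of Hartong, H\"ubscher and Ort\'{\i}n. The
4-forms need no superpartners, and we give their supersymmetry rule for any
gauging.

We then construct a manifestly supersymmetric action for matter-coupled
$N=1,d=4$ supergravity with arbitrary electric and magnetic gaugings, in an
arbitrary symplectic frame. It contains all the multiplets of the hierarchy. The
embedding tensor and the superpotential couplings are chiral superfields. The
3- and 4-form multiplets are the Lagrange multipliers that make them constant
and impose their constraints.

A single formula for the variation of this action displays the exact duality
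relations. We show that they project the off-shell hierarchy onto the usual
gauged supergravity.
\end{quotation}

\newpage
\tableofcontents

\section{Introduction}

When the vector fields of a four-dimensional theory and their magnetic duals are
both used as gauge fields, their field strengths can only be made covariant by
adding 2-forms \cite{dWST}. The 2-forms call in turn for 3-forms, and these for
4-forms. The outcome is the tensor hierarchy \cite{dWS,BHHHO,dWvZ}. Its
higher-rank members carry no new degrees of freedom: the 2-forms are dual to
Noether currents, the 3-forms are dual to coupling constants, and the 4-forms
correspond to the constraints on these constants. They include the potentials
to which strings and domain walls couple.

Hartong, H\"ubscher and Ort\'{\i}n \cite{HHO} studied this structure in
$N=1,d=4$ supergravity, to lowest order in fermions. They closed the
supersymmetry algebra on the 1- and 2-forms without duality relations, and on
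the 3-forms with the help of such relations. They treated the 4-forms only in
the ungauged theory with no symmetries acting on the vectors. They conjectured
that the whole hierarchy fits into supermultiplets on which the algebra closes
without duality relations, and that these relations project it onto a
supersymmetric theory with electric and magnetic gaugings. They also left open
the construction of a supersymmetric action containing all the forms. The need
for such an action, with the couplings promoted to fields, was stressed again in
Ref.~\cite{HMO}. There the two extra 3-forms of Ref.~\cite{HHO} were identified
as the duals of a complex coupling that multiplies the superpotential.

Several special cases are understood. The free $p$-form multiplets go back to
Gates \cite{Gates}, and their couplings to supergravity and to Yang--Mills
Chern--Simons forms are reviewed in Ref.~\cite{BGG}. Abelian hierarchies have
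been formulated in flat superspace \cite{BBLR1} and in conformal supergravity
\cite{AHYY,Yok}. The closest non-Abelian results are those of
Refs.~\cite{BBLR2,Randall,BBLRR} and the recent work of Buchbinder and Kozyrev
\cite{BK}. They concern, in flat superspace, an Abelian complex of forms charged
under a Yang--Mills group, so that all the potentials other than the Yang--Mills
field enter the field strengths linearly. The hierarchy of a general gauging is
not of this type. Its field strengths are non-linear in the 2-forms, and its
Bianchi identities contain $H\wedge H$ and $F\wedge F\wedge F$. In six
dimensions a general hierarchy has been placed in superspace, but there the
constraints imply equations of motion \cite{Bandos}.

As for actions, magnetic charges have off-shell descriptions in Abelian $N=1$
models \cite{DF,LS} and for the vector multiplets of rigid $N=2$ theories
\cite{dVdW}. In the $N=2$ supergravity construction of Ref.~\cite{dWvZ2},
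off-shell closure is lost. Superpotential couplings and Fayet--Iliopoulos terms
have been traded for 3-form multiplets \cite{FLMS,LMMS,CFT}, and 4-form
multiplets have been used to impose tadpole conditions \cite{LMMS}. For a
general embedding tensor, the action with all the forms was given in
Ref.~\cite{BHHHO} for the bosonic fields only.

Here we solve both problems in general. Section~\ref{sec-bos} sets up the
bosonic hierarchy. In Section~\ref{sec-susy} we prove that any hierarchy of 1-
to 4-forms, whether or not it comes from a gauging, has an off-shell locally
supersymmetric extension. Its rules are Eqs.~(\ref{rules}). In
Section~\ref{sec-action} we solve the superspace constraints, construct the
action Eq.~(\ref{action}) and derive the duality relations. We conclude in
Section~\ref{sec-concl}. Our conventions and the published results on which we
rely are stated in Appendix~\ref{app-super}, and Appendix~\ref{app-pot} deals
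with the potentials. All our statements are classical and local in spacetime.

\section{The bosonic hierarchy of $N=1,d=4$ supergravity}
\label{sec-bos}

\subsection{The ungauged theory and its symmetries}

We use the superconformal description of the theory. The chiral superfields
$\phi^i$ include the compensator $\phi^0$. Their couplings are given by a real,
nowhere vanishing function $N(\phi,\bar\phi)\propto|\phi^0|^2e^{-\mathcal K/3}$
of Weyl weight 2, a holomorphic kinetic matrix $f_{\Lambda\Sigma}$ of weight 0
with $\im f>0$, and a superpotential of weight 3.

Let $\fg$, with generators $t_A$, be a Lie algebra of symmetries of the theory
without superpotential. It acts on the $\phi^i$ through holomorphic vectors
$k_A$ that commute with dilatations and preserve $N$. Some $k_A$ may vanish, and
the R-symmetry is the phase rotation of $\phi^0$. The algebra also acts on the
space $\cV_1=\mathbb R^{2n_V}$ of electric and magnetic vectors, preserving
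$\la x,y\ra=x^\Lambda y_\Lambda-x_\Lambda y^\Lambda$. Thus
\begin{equation}
T_A(x,y)\equiv\la x,t_Ay\ra
\end{equation}
is symmetric. The usual fractional-linear transformation of the kinetic matrix
reads
\begin{equation}
\label{fequiv}
k_A(f_{\Lambda\Sigma})\,x^\Lambda x^\Sigma=T_A(\hat x,\hat x)\,,\qquad
\hat x\equiv(x^\Lambda,f_{\Lambda\Sigma}x^\Sigma)\,.
\end{equation}

We write the superpotential as $g\cdot w=g^uw_u(\phi)$, with real couplings
$g^u$. The holomorphic functions $w_u$ transform in a finite-dimensional real
representation $\mathcal U$ of $\fg$, that is, $k_A(w)=t_Aw$. A dot always
denotes the pairing of a space with its dual.

\subsection{General tensor hierarchies}
\label{sec-general}

By a tensor hierarchy we mean potentials $\cA=(A,B,C,D)$ of degrees $1,\dots,4$,
with values in real vector spaces $\cV_1,\dots,\cV_4$. Their field strengths
$\cF=(F,H,G,K)$ are polynomials in $\cA$ and $d\cA$ that satisfy, in any
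dimension,
\begin{equation}
\label{BI}
\begin{aligned}
\fD F&=ZH\,, &\qquad \fD G&=R(F,H)+WK\,,\\
\fD H&=T(F,F)+YG\,, & \fD K&=P\equiv P_1(F,G)+P_2(H,H)+P_3(F,F,F)\,.
\end{aligned}
\end{equation}
Wedge products are understood. The right-hand sides are the most general
polynomials of the required degrees, with $T,P_3$ symmetric and $P_2$
antisymmetric. The 4-forms are taken modulo their St\"uckelberg shifts. The
5-form $K$ vanishes in four dimensions, but it will not vanish in superspace.

The covariant derivative is $\fD=d+X_A$. Here $X_x$ depends linearly on
$x\in\cV_1$, acts on each $\cV_p$ and leaves all the tensors in Eqs.~(\ref{BI})
invariant. With $x\circ y\equiv X_xy$ it satisfies $[X_x,X_y]=X_{x\circ y}$ and
$X_{Zl}=0$. Hence $X_A$ is an ordinary Yang--Mills connection, with curvature
$X_F$.

Eqs.~(\ref{BI}) must be \emph{consistent}: applying $\fD$ to them and using them
again must give $\fD^2\cF=X_F\cF$ identically. In particular,
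\begin{equation}
\label{cons}
ZY=0\,,\quad YW=0\,,\quad x\circ y+y\circ x=2ZT(x,y)\,,\quad
X_xl=2T(x,Zl)+YR(x,l)\,.
\end{equation}
Conversely, every consistent set of Bianchi identities is solved by potentials
(Appendix~\ref{app-pot}).

\subsection{The hierarchy of electric and magnetic gaugings}
\label{sec-standard}

For $N=1,d=4$ supergravity we take
\begin{equation}
\cV_2=\fg^*\,,\qquad\cV_3=(\cV_1\otimes\fg^*)\oplus\mathcal U\,,\qquad
\cV_4=(\cV_1\otimes\cV_3)\oplus\Lambda^2\cV_2\oplus S^3\cV_1\,.
\end{equation}
The embedding tensor $\vartheta:\cV_1\to\fg$ and the superpotential couplings
combine into $\Theta=(\vartheta,g)\in\cV_3^*$. We regard $w$ as $\cV_3$-valued,
so that $\Theta\cdot w=g\cdot w$. The constraints on the couplings are
$Q(\Theta)=0$, where $Q\in\cV_4^*$ is defined by
\begin{equation}
\label{Q}
\begin{gathered}
Q\cdot(x\otimes\gamma)=\Theta\cdot X_x\gamma\,,\qquad
Q\cdot(l\otimes l')=\la Zl,Zl'\ra\,,\\
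Q\cdot(x\otimes x\otimes x)=\vartheta(x)\cdot T(x,x)\,.
\end{gathered}
\end{equation}
They express gauge invariance, mutual locality and the representation
constraint. The tensors of the hierarchy are
\begin{equation}
\label{tensors}
\begin{gathered}
X_x=\vartheta(x)^At_A\,,\qquad\la x,Zl\ra=-\hf\vartheta(x)\cdot l\,,\qquad
(Y\gamma)_A=-\Theta\cdot t_A\gamma\,,\\
\delta\Theta\cdot W\kappa=\delta Q\cdot\kappa\,,\qquad R(x,l)=x\otimes l\,,\qquad
P=F\otimes G+H\otimes H-F\otimes F\otimes F\,.
\end{gathered}
\end{equation}

Let us check consistency. The first constraint makes all the tensors invariant
and gives $ZY=0$. The second is $\vartheta Z=0$. Since
$\la y,x\circ z\ra=\vartheta(x)\cdot T(y,z)$, the third is equivalent to the
third of Eqs.~(\ref{cons}). The last of Eqs.~(\ref{cons}) follows from the
definitions, and $YW=0$ from the covariance of $Q$. Varying Eqs.~(\ref{Q}) gives
\begin{equation}
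\delta\Theta\cdot WP=\delta\Theta\cdot X_FG-\delta\vartheta(ZH)\cdot H
-\delta\vartheta(F)\cdot\big(T(F,F)+YG\big)\,,
\end{equation}
which is the condition $\fD^2G=X_FG$. It follows that the 7-form $\fD P-X_FK$
takes values in $\ker W$. Its coefficients span the St\"uckelberg shifts of the
4-forms, by which we divide.

For $\mathcal U=0$ this is the hierarchy of Ref.~\cite{BHHHO}, with 3-forms
$C_A{}^M$ and 4-forms $D_E{}^{NP},D_{AB},D^{NPQ}$. In general there are also
3-forms $C_u$ and 4-forms $D_u{}^M$. When $\fg$ acts on the superpotential $w_1$
by phases we can take $w=(w_1,iw_1)$. The $C_u$ are then the 3-forms $C',C$ of
Refs.~\cite{HHO,HMO}, and the $D_u{}^M$ include the 4-forms $D^M$ of
Ref.~\cite{HHO}.

\section{The off-shell supersymmetric hierarchy}
\label{sec-susy}

In this section the hierarchy is any of those of Section~\ref{sec-general}. We
solve Eqs.~(\ref{BI}) in conformal superspace, for an arbitrary off-shell Weyl
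multiplet. The result carries over to Poincar\'e supergravity with any
compensator.

We expand superforms in the bosonic vielbein $e^{\alpha\da}$ and the fermionic
ones $\psi^\alpha,\bar\psi^\da$, and write $O(e^p)$ for terms with at least $p$
factors of $e$. The forms $\pi^\alpha,h,\sigma^{\alpha\beta},\nu^{\alpha\da}$
and $\omega$, which have $1,1,2,3$ and $4$ such factors, are defined in
Eq.~(\ref{basic}). We impose
\begin{equation}
\label{lead}
\begin{aligned}
F&=\pi^\alpha\lambda_\alpha+\cc+O(e^2)\,,&\qquad G&=\hf\pi^2\Phi+\cc+O(e^3)\,,\\
H&=hL+O(e^2)\,,& K&=O(e^4)\,.
\end{aligned}
\end{equation}
The superfields $\lambda_\alpha,L,\Phi$ are primary, with weights $\frac32,2,3$.
We take $\lambda_\alpha$ and $\Phi$ to be covariantly chiral, $L$ to be real,
and $X_{\lambda_\alpha}$ to be the spinor field strength of the Yang--Mills
connection. Nothing else is assumed about them until Section~\ref{sec-rest}.

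We use the standard cohomological method, applied to linear hierarchies in
Ref.~\cite{Randall}. The only part of $\fD$ that lowers the order in $e$ is
$\tau=\psi^\alpha\bar\psi^\da\partial/\partial e^{\alpha\da}$, while $\fD^2$
raises it. If a form $I$ and $\fD I$ are both $O(e^p)$, the order-$e^p$ part of
$I$ is therefore $\tau$-closed. Properties (T1) and (T2) of
Appendix~\ref{app-super} then tell us that it can be cancelled, and that this
can be done in only one way. To find the term that cancels it we need just one
coefficient in the frame (\ref{frame}), where
$\mathsf a,\mathsf b,\mathsf c,\mathsf d$ are the components of $e$.

\subsection{The 1-form fields $A$}
\label{sec-1}

Since $\lambda_\alpha$ is chiral,
\begin{equation}
(\psi^\beta\cD_\beta+\bar\psi^\db\bD_\db)(\pi^\alpha\lambda_\alpha)
=-\psi^{(\alpha}\pi^{\beta)}\cD_\alpha\lambda_\beta+\hf h\,\cD\lambda\,.
\end{equation}
We can cancel the first term using
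$\tau\sigma^{\alpha\beta}=-2\psi^{(\alpha}\pi^{\beta)}$. Hence there is exactly
one $F$ for which $\fD F$ starts with a multiple of $h$:
\begin{equation}
\label{F}
F=\pi^\alpha\lambda_\alpha-\hf\sigma^{\alpha\beta}\cD_\alpha\lambda_\beta+\cc\,,
\qquad\fD F=h\re\cD\lambda+O(e^2)\,.
\end{equation}
By uniqueness, $X_F$ is the Yang--Mills curvature.

\subsection{The 2-form fields $B$}
\label{sec-2}

We require $\fD H-T(F,F)$ to have the form of $G$ in Eqs.~(\ref{lead}). At order
$e$, the identities $\psi^\beta\cD_\beta(hL)=-h\psi^\beta\cD_\beta L$ and
$\tau(\sigma^{\alpha\beta}\psi_\alpha)=-h\psi^\beta$ fix the next term of $H$ to
be $-\sigma^{\alpha\beta}\psi_\alpha\cD_\beta L+\cc$

The derivative of $\fD H-T(F,F)$ is $O(e^2)$. Its $\psi\bar\psi$ part at order
$e^2$ is therefore $\tau$-closed, and is cancelled by a unique term
$\nu^{\alpha\da}H_{\alpha\da}$. The coefficient of $\mathsf{bc}$ gives
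$H_{1\dot1}+[\cD_1,\bD_{\dot1}]L=-2T(\lambda_1,\bar\lambda_{\dot1})$. Thus
\begin{equation}
\label{H}
H=hL-\big(\sigma^{\alpha\beta}\psi_\alpha\cD_\beta L+\cc\big)
-\nu^{\alpha\da}\big([\cD_\alpha,\bD_\da]L+2T(\lambda_\alpha,\bar\lambda_\da)\big)\,.
\end{equation}
The terms of order $e^2$ without $\psi$ are
$-\bar\psi^{\dot\gamma}\bD_{\dot\gamma}(\bar\sigma^{\da\db}\bar\psi_\da\bD_\db L)
=\hf\pi^2\bD^2L$ and $-T(\pi\lambda,\pi\lambda)=\hf\pi^2T(\lambda,\lambda)$, so
\begin{equation}
\label{DH}
\fD H-T(F,F)=\hf\pi^2\big(\bD^2L+T(\lambda,\lambda)\big)+\cc+O(e^3)\,.
\end{equation}

\subsection{The 3-form fields $C$}
\label{sec-3}

We require $\fD G-R(F,H)=O(e^4)$. The derivative of the left-hand side is
$O(e^3)$, by Eqs.~(\ref{F}) and (\ref{DH}) and $h^2=0$. So the terms to be
cancelled at order $e^2$, and then at order $e^3$, are $\tau$-closed. The only
possible obstruction is the $\bar\psi^3$ part at order $e^2$, with its
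conjugate, and it vanishes because $\Phi$ is chiral. Hence $G$ exists and is
unique. By Lorentz covariance its remaining terms are
$(\nu^{\alpha\da}\bar\psi_\da G_\alpha+\cc)+\omega G_0$.

The coefficient of $\mathsf{bd}$ in the $\psi\bar\psi^2$ part and that of
$\mathsf{bcd}$ in the $\psi\bar\psi$ part give
\begin{equation}
\begin{aligned}
G_1&=\cD_1\Phi-R(\lambda_1,L)\,,\\
G_0&=\cD_1G_2-2R(\lambda_1,\cD_2L)+R(\lambda_2,\cD_1L)
+R(\cD_{(1}\lambda_{2)},L)-\cc
\end{aligned}
\end{equation}
Since $\omega$ is imaginary, the result is
\begin{equation}
\label{G}
\begin{aligned}
G={}&\hf\pi^2\Phi+\nu^{\alpha\da}\bar\psi_\da\big(\cD_\alpha\Phi-R(\lambda_\alpha,L)\big)\\
&+\omega\big(-\hf\cD^2\Phi+2R(\lambda^\alpha,\cD_\alpha L)+\hf R(\cD\lambda,L)\big)+\cc
\end{aligned}
\end{equation}

\subsection{The 4-form fields $D$}
\label{sec-4}

We require $\fD K-P=O(e^4)$. Both $P$ and $\fD P$ are $O(e^3)$, because $h^2=0$,
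$\fD F=O(e)$ and $\fD H,\fD G=O(e^2)$. The leading part of $P$ is then
$\tau$-exact, and it determines $K$. The coefficient of $\mathsf{bcd}$ in the
$\psi^2\bar\psi$ part gives
\begin{equation}
\label{K}
\begin{gathered}
K=\omega\,\psi^\alpha K_\alpha+\cc\,,\\
K_\alpha=P_1(\lambda_\alpha,\bar\Phi)+2P_2(L,\cD_\alpha L)
-3P_3(\lambda_\alpha,\bar\lambda^\da,\bar\lambda_\da)\,.
\end{gathered}
\end{equation}
The constraint $K=0$ of the Abelian theory \cite{AHYY} must therefore be
abandoned, but no new superfield is needed.

\subsection{The remaining Bianchi identities}
\label{sec-rest}

The four forms just obtained are invariant under Lorentz transformations,
dilatations and chiral rotations. On such forms special supersymmetry commutes
with $\fD$. It does not lower the order in $e$, and it preserves the leading
terms (\ref{lead}). The uniqueness found at each step then shows, successively,
that $F,H,G,K$ are invariant under it, and hence also under conformal boosts.
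Therefore $\fD=d+X_A$ and $\fD^2=X_F$ on these forms.

Let $I_3,\dots,I_6$ be the left-hand minus the right-hand sides of
Eqs.~(\ref{BI}), labelled by their degree. We have shown that
\begin{equation}
I_3=hE_1+O(e^2)\,,\qquad I_4=\hf\pi^2E_2+\cc+O(e^3)\,,\qquad I_5,I_6=O(e^4)\,,
\end{equation}
where
\begin{equation}
\label{E}
E_1\equiv\re\cD\lambda-ZL\,,\qquad E_2\equiv\bD^2L+T(\lambda,\lambda)-Y\Phi\,.
\end{equation}
The consistency of the bosonic hierarchy gives
\begin{equation}
\label{DI}
\begin{gathered}
\fD I_3=-ZI_4\,,\qquad\fD I_4=-2T(F,I_3)-YI_5\,,\\
\fD I_5=-R(I_3,H)-R(F,I_4)-WI_6\,,
\end{gathered}
\end{equation}
and makes $\fD I_6$ linear in $I_3,I_4,I_5$.

The first two of these equations are of the types solved in
Sections~\ref{sec-2} and \ref{sec-3}, where consistency was not used. So $I_3$
is given by Eq.~(\ref{H}) with $(L,T)\to(E_1,0)$, and $I_4$ by Eq.~(\ref{G})
with $(\Phi,L,R)\to(E_2,E_1,-2T)$. Furthermore, Eq.~(\ref{DH}) gives
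\begin{equation}
\label{EE}
\bD^2E_1=-ZE_2\,.
\end{equation}

If $E_1=E_2=0$, then $I_3=I_4=0$. In that case $\fD I_5$ and $\fD I_6$ are
$O(e^4)$, so $\tau I_5=\tau I_6=0$, and $I_5=I_6=0$ by (T2). We conclude that
\emph{all the Bianchi identities hold if and only if $E_1=E_2=0$.}

\subsection{The supermultiplets and the closure of the algebra}
\label{sec-closure}

It remains to prove that $E_1=E_2=0$ hides no equation of motion or duality
relation. Let us choose arbitrary spacetime fields
\begin{equation}
\label{mult}
\{A,\ \lambda_\alpha|,\ \im\cD\lambda|\}\,,\quad
\{B,\ L|,\ \cD_\alpha L|\}\,,\quad
\{C,\ \Phi|,\ \cD_\alpha\Phi|,\ \re\cD^2\Phi|\}\,,\quad\{D\}\,,
\end{equation}
where $|$ is the restriction to spacetime. Applying $X$ to the first set gives
an off-shell Yang--Mills multiplet, which defines $\cD_\alpha$. The other
components of $\lambda_\alpha,L,\Phi$, listed in (S2) of
Appendix~\ref{app-super}, are at our disposal. We fix them algebraically, in
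this order:
\begin{enumerate}
\item $\cD_{(\alpha}\lambda_{\beta)}|$, by requiring that Eq.~(\ref{F}) restrict
to the bosonic field strength $F$.
\item $\re\cD\lambda|$ and $\cD^2\lambda_\alpha|$, by $E_1|=\cD_\alpha E_1|=0$.
\item $[\cD_\alpha,\bD_\da]L|$ and $\im\cD^2\Phi|$, by requiring that
Eqs.~(\ref{H}) and (\ref{G}) restrict to the bosonic $H$ and $G$.
\item $\bD^2L|$, $\cD_\alpha\bD^2L|$ and $\re\cD^2\bD^2L|$, by
$E_2|=\cD_\alpha E_2|=\re\cD^2E_2|=0$.
\end{enumerate}
Since $X_{Zl}=0$, the first two steps give $X_{\lambda_\alpha}$ the components
of the Yang--Mills spinor field strength, as we had assumed.

On spacetime $I_3$ and $I_4$ vanish, by the bosonic Bianchi identities. Their
explicit forms, found after Eqs.~(\ref{DI}), reduce there to
$-\nu^{\alpha\da}[\cD_\alpha,\bD_\da]E_1|$ and $-i\omega\im\cD^2E_2|$. So every
component of the chiral superfield $E_2$ vanishes, and $E_2=0$. By
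Eq.~(\ref{EE}), every component of $E_1$ then vanishes as well.

Thus arbitrary fields (\ref{mult}) determine a unique solution $\cF$ of the
superspace Bianchi identities. By Appendix~\ref{app-pot} it derives from
superform potentials that extend $A,B,C,D$. Superdiffeomorphisms and gauge
transformations map solutions into solutions, so their algebra acts on the
fields (\ref{mult}).

Supersymmetry acts on covariant components as $\epsilon^\alpha\cD_\alpha+\cc$,
with the dependent components given by steps 1--4. The covariant variations of
the potentials (Appendix~\ref{app-pot}) are
$\Delta\cA=\epsilon^\alpha\partial\cF/\partial\psi^\alpha+\cc$, that is,
\begin{equation}
\label{rules}
\begin{aligned}
\Delta A&=\bar\epsilon_\da e^{\alpha\da}\lambda_\alpha+\cc\,,\\
\Delta B&=\epsilon_\alpha\big(\pi^\alpha L-\sigma^{\alpha\beta}\cD_\beta L\big)+\cc\,,\\
\Delta C&=\bar\epsilon_\da\Big(\bar\sigma^{\da\db}\bar\psi_\db\Phi
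+\nu^{\alpha\da}\big(\cD_\alpha\Phi-R(\lambda_\alpha,L)\big)\Big)+\cc\,,\\
\Delta D&=\omega\,\epsilon^\alpha\Big(P_1(\lambda_\alpha,\bar\Phi)
+2P_2(L,\cD_\alpha L)-3P_3(\lambda_\alpha,\bar\lambda^\da,\bar\lambda_\da)\Big)+\cc
\end{aligned}
\end{equation}
Here $e$ and $\psi$ are the spacetime vielbein and gravitino.

This is our first result. \emph{For every hierarchy of
Section~\ref{sec-general}, the unconstrained fields (\ref{mult}) carry an
off-shell representation of the local $N=1$ superconformal algebra, extended by
the gauge transformations of the hierarchy. The rules (\ref{rules}) are exact in
the fermions.} Each of the first three multiplets has $4+4$ off-shell components
per potential.

\section{The supersymmetric action}
\label{sec-action}

We return to the hierarchy of Section~\ref{sec-standard} and promote $\Theta$ to
a chiral superfield of weight 0, as is done for flux parameters in
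Refs.~\cite{FLMS,LMMS}. We call $\Theta$ \emph{admissible} if it is real, hence
constant, and satisfies $Q(\Theta)=0$.

\subsection{The prepotentials}
\label{sec-prep}

The basic variables are those of the Abelian theory \cite{Gates}: a real $V$, a
chiral $\Sigma_\alpha$, a real $U$ and a chiral $\Gamma$. They take values in
$\cV_1,\dots,\cV_4$ and are primary, with weights $0,\frac32,2,3$. The
expressions below are power series in $V$, which terminate in Wess--Zumino
gauge.

We use the chiral representation of the Yang--Mills derivatives,
\begin{equation}
\cD_\alpha=e^{-v}\nabla_\alpha e^{v}\,,\qquad\bD_\da=\bn_\da\,,\qquad v\in i\fg\,.
\end{equation}
In it the conjugate of a charged superfield $\Psi$ is $e^{-v}\bar\Psi$. From now
on ``real'', $\re$ and $\im$ refer to this conjugation when applied to charged
superfields other than the basic variables. For any variation we set
\begin{equation}
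\label{y}
e^{-v}\delta e^v=iy\,,\qquad\hat\delta\Psi\equiv\delta\Psi+\ihf y\Psi\,.
\end{equation}
Then $y$ is real, $\delta\cD_\alpha=i(\cD_\alpha y)$, and $\hat\delta$ commutes
with conjugation.

We switch on $V$ along a parameter $s\in[0,1]$, as in the integral formula for
the Yang--Mills Chern--Simons superfield \cite{CFV}. At $s=0$ we take $v=0$,
$V_0=V$ and
\begin{equation}
\label{init}
\lambda_\alpha=Z\Sigma_\alpha\,,\qquad L=\re(\nabla\Sigma+YU)\,,\qquad
\Phi=\bn^2U-\hf R(Z\Sigma,\Sigma)+W\Gamma\,.
\end{equation}
The evolution is
\begin{equation}
\label{flow}
\begin{aligned}
e^{-v}\partial_se^v&=i(\re\vartheta)(V_s)\,,\qquad\hat\partial_sV_s=0\,,\\
\partial_s\lambda_\alpha&=-\ihf\bn^2\cD_\alpha V_s\,,\\
\hat\partial_sL&=\re\big(2iT(\lambda,\cD V_s)+iT(\cD\lambda,V_s)\big)\,,\\
\partial_s\Phi&=-\ihf\bn^2R(V_s,L)\,.
\end{aligned}
\end{equation}
For admissible $\Theta$ the first line gives $v=is\vartheta(V)$ and
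$V_s=e^{-v/2}V$, and the other lines are solved by successive integrations.

Let us check that the constraints then hold for all $s$. The Yang--Mills field
strength $-\hf\bn^2(e^{-v}\nabla_\alpha e^v)$ equals $\vartheta(\lambda_\alpha)$,
because both vanish at $s=0$ and have the same derivative. At $s=0$ we also have
$E_1=E_2=0$, by Eqs.~(\ref{cons}) and $\bn^2\nabla\Sigma=0$. Next,
\begin{equation}
\hat\partial_s\cD\lambda=-\ihf\cD^\alpha\bD^2\cD_\alpha V_s
+i\,\cD V_s\circ\lambda+\ihf V_s\circ\cD\lambda\,.
\end{equation}
By Eq.~(\ref{reality}), the first term has the same real part as
$i\lambda\circ\cD V_s+\ihf\cD\lambda\circ V_s$. Only symmetrized products are
left, and Eqs.~(\ref{cons}) give $\hat\partial_sE_1=0$.

In $\bn^2\partial_sL$, the term $iT(\lambda,\bn^2\cD V_s)$ cancels
$2T(\lambda,\partial_s\lambda)$. In its conjugate partner we can move $\bD_\da$
from $V_s$ onto the gaugino, since $\bn^2\bD_\da=0$. This leaves
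\begin{equation}
\partial_s\big(\bn^2L+T(\lambda,\lambda)\big)
=\ihf\bn^2\big(2T(V_s,\re\cD\lambda)-X_{V_s}L\big)\,.
\end{equation}
With the last of Eqs.~(\ref{cons}) we obtain
\begin{equation}
\label{Eflow}
\hat\partial_sE_1=0\,,\qquad\partial_sE_2=i\bn^2T(V_s,E_1)\,.
\end{equation}
So $E_1=E_2=0$ is preserved in both directions of $s$. The values at $s=1$ are
the field strengths of the hierarchy. Only the properties listed in
Section~\ref{sec-general} have been used, so the same formulae, with $X_x$ in
place of $\vartheta(x)$, solve the constraints of any hierarchy.

\subsection{The action and its general variation}

Let $N_v$ be $N$ evaluated on $e^{v/2}\phi$, where the complexified group acts
through the $k_A$. A variation of $v$ gives $\delta N_v=y\cdot J$, where
\begin{equation}
J_A\equiv ik_A{}^i\partial_iN_v
\end{equation}
is the momentum map superfield. The action is
\begin{equation}
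\label{action}
\boxed{\begin{aligned}
S={}&[N_v]_D+\int_0^1\!ds\,\big[\la V_s,\re\cD\lambda\ra\big]_D
+2\im\big[\la\lambda,\hat\lambda\ra+\Theta\cdot w\big]_F\\
&-2\im\big[\Theta\cdot\bn^2U+Q(\Theta)\cdot\Gamma\big]_F\,.
\end{aligned}}
\end{equation}
Under the integral all the fields are taken at $s$, and elsewhere at $s=1$. The
vector kinetic term is contained in
$\la\lambda,\hat\lambda\ra=f_{\Lambda\Sigma}\lambda^\Lambda\lambda^\Sigma
-\lambda^\Lambda\lambda_\Lambda$. Every integrand is primary and has the right
weight, so $S$ is locally superconformal off shell.

The fields $U$ and $\Gamma$ occur only in the second line. Their equations of
motion are $\Theta=\bar\Theta$ and $Q(\Theta)=0$, which say that $\Theta$ is
admissible. At an admissible $\Theta$, an arbitrary variation of
$\phi,V,\Sigma,U,\Gamma$ and $\Theta$ gives
\begin{equation}
\label{master}
\delta S=\big[y\cdot(J-L)\big]_D
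+2\im\big[2\la\delta\lambda,\hat\lambda-\lambda\ra
+\delta\Theta\cdot(w-\Phi)+\delta\phi^i\mathcal E_i\big]_F\,,
\end{equation}
where
\begin{equation}
\mathcal E_i=i\bn^2\partial_iN_v
+\partial_if_{\Lambda\Sigma}\lambda^\Lambda\lambda^\Sigma+g\cdot\partial_iw\,.
\end{equation}

To prove Eq.~(\ref{master}), we consider at each $s$
\begin{equation}
\mathcal B(s)\equiv[y\cdot L]_D
+2\im\big[\la\delta\lambda,\lambda\ra+\delta\Theta\cdot\Phi\big]_F\,.
\end{equation}
We abbreviate $V_s$ as $V$ and put $V'\equiv\hat\delta V_s$, which is real.
Commuting $\delta$ with $\partial_s$ in Eqs.~(\ref{flow}) gives
\begin{equation}
\label{comm}
\begin{aligned}
\hat\partial_sy&=(\re\delta\vartheta)(V)+\vartheta(V')\,,\\
\partial_s\delta\lambda_\alpha&=-\ihf\bn^2\big(\cD_\alpha V'
+\ihf(\cD_\alpha y)V-\ihf y\,\cD_\alpha V\big)\,.
\end{aligned}
\end{equation}
In the first line we used $\hat\delta\re\vartheta=\re\delta\vartheta$, which
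holds because $y$ and $\vartheta$ are real. We now use
$\la a,yb\ra=-\la ya,b\ra=y\cdot T(a,b)$ and integrate by parts. With
\begin{equation}
m_1=\cD^\alpha y\cdot T(V,\lambda_\alpha)\,,\qquad
m_2=y\cdot T(\cD V,\lambda)\,,\qquad m_3=y\cdot T(V,\cD\lambda)\,,
\end{equation}
we find
\begin{equation}
\begin{aligned}
\partial_s[y\cdot L]_D&=\re\big[\delta\vartheta(V)\cdot L-2\la V',ZL\ra
+2im_2+im_3\big]_D\,,\\
2\im[\la\partial_s\delta\lambda,\lambda\ra]_F
&=\re\big[\la V',\cD\lambda\ra+\ihf m_1-\ihf m_2\big]_D\,,\\
2\im[\la\delta\lambda,\partial_s\lambda\ra]_F
&=-\re\big[\la V,\cD\delta\lambda\ra\big]_D\,,\\
2\im[\delta\Theta\cdot\partial_s\Phi]_F
&=-\re\big[\delta\vartheta(V)\cdot L\big]_D\,,\\
\delta[\la V,\re\cD\lambda\ra]_D&=\re\big[\la V',\cD\lambda\ra
+\la V,\cD\delta\lambda\ra+im_1+\ihf m_3\big]_D\,.
\end{aligned}
\end{equation}
The five lines add up to
$\re[2\la V',E_1\ra+\frac{3i}{2}(m_1+m_2+m_3)]_D$. This vanishes, since $E_1=0$
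and $m_1+m_2+m_3=\nabla^\alpha(y\cdot T(V,\lambda_\alpha))$. The variation of
the $s$-integral in Eq.~(\ref{action}) is therefore
$\mathcal B(0)-\mathcal B(1)$.

At $s=0$ we have $y=0$ and $\la Z\delta\Sigma,Z\Sigma\ra=0$, while
$\la\delta Z\,\Sigma,Z\Sigma\ra=\hf\delta\vartheta(Z\Sigma)\cdot\Sigma$ cancels
the contribution of the $R$ term in Eqs.~(\ref{init}). Thus
$\mathcal B(0)=2\im[\delta\Theta\cdot\bn^2U+\delta Q\cdot\Gamma]_F$, which
cancels the variation of the second line of Eq.~(\ref{action}). Finally,
\begin{equation}
\delta\la\lambda,\hat\lambda\ra=\la\delta\lambda,2\hat\lambda-\lambda\ra
+\delta f_{\Lambda\Sigma}\lambda^\Lambda\lambda^\Sigma\,.
\end{equation}
Adding the variations of $N_v$ and $\Theta\cdot w$ and subtracting
$\mathcal B(1)$, we arrive at Eq.~(\ref{master}).

When $\delta\Theta=0$, it is convenient to use covariant variations of the
prepotentials. We define $\Delta V$ by $\hat\partial_s\Delta V=V'$, with
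$\Delta V=0$ at $s=0$. Then Eqs.~(\ref{comm}) and (\ref{cons}) give
$y=\vartheta(\Delta V)$ and
\begin{equation}
\partial_s\big(\delta\lambda_\alpha+\ihf\bn^2\cD_\alpha\Delta V\big)=Z\rho_\alpha\,,
\quad
\rho_\alpha\equiv\hf\bn^2\big(T(V,\cD_\alpha\Delta V)-T(\Delta V,\cD_\alpha V)\big)\,.
\end{equation}
With $\Delta\Sigma=\delta\Sigma+\int_0^1\rho\,ds$ we have, at $s=1$,
\begin{equation}
\label{covvar}
y=\vartheta(\Delta V)\,,\qquad
\delta\lambda_\alpha=-\ihf\bn^2\cD_\alpha\Delta V+Z\Delta\Sigma_\alpha\,.
\end{equation}
Since $\Delta V=\delta V+O(V)$, the real $\Delta V$ and the chiral
$\Delta\Sigma$ can be chosen freely.

\subsection{Gauge invariance}
\label{sec-gauge}

The gauge transformations of the matter, vector and 2-form multiplets have
chiral parameters $\Lambda,\Xi_\alpha$ and a real parameter $\Xi$:
\begin{equation}
\label{gauge}
\begin{gathered}
\delta\phi^i=-\vartheta(\Lambda)^Ak_A{}^i\,,\qquad\delta\Theta=0\,,\qquad
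\Delta V=2\im\Lambda+\re(Z\Xi)\,,\\
\Delta\Sigma_\alpha=-2T(\Lambda,\hat\lambda_\alpha)
+\ihf\bn^2\cD_\alpha\Xi+Y\Xi_\alpha\,.
\end{gathered}
\end{equation}
With $\lambda$ in place of $\hat\lambda$, these would rotate $\lambda$
covariantly. The same replacement distinguishes the symmetries of the action
from those of the hierarchy in the bosonic theory \cite{dWST,BHHHO}.

Let $\Theta$ first be admissible. The parameters $\Xi$ and $\Xi_\alpha$ give
$y=\delta\lambda=0$, so $\delta S=0$. For $\Lambda$ we put
$u\equiv\hat\lambda-\lambda$. Eqs.~(\ref{covvar}) and (\ref{chiralid}) give
\begin{equation}
\delta\lambda=\lambda\circ\Lambda-2ZT(\Lambda,\hat\lambda)
=-\Lambda\circ\hat\lambda-u\circ\Lambda\,,
\end{equation}
and Eq.~(\ref{fequiv}) gives
\begin{equation}
\label{noether}
k_A{}^i\mathcal E_i=\bn^2J_A+T_A(\hat\lambda,\hat\lambda)-(Yw)_A\,.
\end{equation}
We insert these in Eq.~(\ref{master}) and use $E_2=0$ and $ZY=0$. The variation
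becomes $2\im[\,\cdot\,]_F$ of
\begin{equation}
\begin{aligned}
&\vartheta(\Lambda)\cdot\big(T(\lambda,\lambda)-T(\hat\lambda,\hat\lambda)\big)
+2\la u,\Lambda\circ\hat\lambda+u\circ\Lambda\ra\\
&\qquad=\vartheta(\Lambda)\cdot T(u,u)+2\vartheta(u)\cdot T(u,\Lambda)\,,
\end{aligned}
\end{equation}
which vanishes by the representation constraint.

Now let $\Theta$ be arbitrary. Call a superfield \emph{null} if each of its
terms contains a factor $\Theta-\bar\Theta$ or $Q(\Theta)$, possibly
differentiated. Admissibility entered the preceding calculations in two ways. We
used the reality and constancy of $\Theta$, only inside $D$-terms or under
$\bn^2$. We also used algebraic identities that are linear combinations of the
components of $Q$. Order by order in $V$, each of our equations therefore holds
up to null terms, and each chiral one up to $\bn^2$ of a null term plus
$Q(\Theta)$ times a chiral superfield. After integrating by parts,
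\begin{equation}
\delta S=-i\big[(\Theta-\bar\Theta)\cdot\mu\big]_D+2\im[Q(\Theta)\cdot\gamma]_F\,,
\end{equation}
for some local $\mu=\bar\mu$ and some local chiral $\gamma$.\footnote{One can
integrate by parts in the Poincar\'e gauge in which $N$ is constant, and then
restore the weights with powers of $N$. This makes $\mu$ and $\gamma$ primary.}
This variation is cancelled by $\delta U=\mu$ and $\delta\Gamma=\gamma$.

The 3- and 4-form multiplets also have gauge transformations of their own,
\begin{equation}
\delta U=\nabla^\alpha\Xi'_\alpha+\bn^\da\bar\Xi'_\da-\hf(W+\bar W)\Xi'\,,\qquad
\delta\Gamma=\bn^2\Xi'\,,
\end{equation}
with $\Xi'_\alpha$ chiral and $\Xi'=\bar\Xi'$. They leave the second line of
Eq.~(\ref{action}) invariant, because $\Theta$ is chiral and $Q$ is at most
quadratic.

This is our second result. \emph{The action (\ref{action}) is gauge invariant
and locally supersymmetric off shell, in any symplectic frame. Its 3-form
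multiplets make the couplings constant, and its 4-form multiplets impose all the
constraints (\ref{Q}).}

\subsection{The duality relations}
\label{sec-duality}

Eq.~(\ref{master}) singles out the relations
\begin{equation}
\label{duality}
\lambda_\Lambda=f_{\Lambda\Sigma}\lambda^\Sigma\,,\qquad L_A=J_A\,,\qquad
\Phi_A{}^M=0\,,\qquad\Phi_u=w_u\,,
\end{equation}
or, briefly, $(\lambda,L,\Phi)=(\hat\lambda,J,w)$. They imply the equations of
motion of $V,\Sigma$ and $\Theta$. Once the first two hold, the equation of
$\Theta$ is exactly $\Phi=w$.

We now relate them to the usual gauged supergravity. Let $S_\Theta$ be the
action at a fixed admissible $\Theta$. It does not depend on $U$ or $\Gamma$. By
Eqs.~(\ref{master}) and (\ref{covvar}), the equations of $\Sigma,V$ and $\phi$
are
\begin{equation}
\label{eom}
\vartheta(\hat\lambda-\lambda)=0\,,\qquad\re\cD\hat\lambda=ZJ\,,\qquad
\mathcal E_i=0\,.
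\end{equation}

Let $\fm=\{x^\Lambda=0\}$ be the magnetic subspace, in which
$u=\hat\lambda-\lambda$ takes values. By Eqs.~(\ref{cons}), each $X_x$ maps
$\ker\vartheta$ into the range $\ran Z$. A shift of $V$ by
$V^\flat\in\ker\vartheta$, combined with a suitable shift of $\Sigma$, therefore
produces
\begin{equation}
\label{shift}
y=0\,,\qquad\delta\lambda_\alpha=-\ihf\bn^2\nabla_\alpha V^\flat+Z\Sigma^\flat_\alpha\,,
\end{equation}
with any chiral $\Sigma^\flat$. If $V^\flat$ and $Z\Sigma^\flat$ lie in $\fm$,
Eq.~(\ref{master}) shows that this is a local symmetry of $S_\Theta$.

Consider first an electric frame, in which
$\ran Z\subset\fm\subset\ker\vartheta$. Such frames exist because $\ran Z$ is
isotropic. The symmetry (\ref{shift}) then removes $V_\Lambda$ and $\Sigma$
completely, and $\lambda^\Lambda$ is the Yang--Mills field strength of the Lie
algebra $\cV_1/\fm$. What is left is
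\begin{equation}
S_\Theta=[N_v]_D+2\im\big[f_{\Lambda\Sigma}\lambda^\Lambda\lambda^\Sigma
+g\cdot w\big]_F+S_{\rm CS}[V^\Lambda]\,,
\end{equation}
where $S_{\rm CS}$ is at least cubic and restores gauge invariance. These two
properties determine it. Indeed, the difference of two such terms would have as
its variation a covariant superfield of weight 2 at least quadratic in the field
strengths, and there is none. So $S_\Theta$ is the standard gauged supergravity
\cite{CFGVP} with its generalized Chern--Simons term \cite{AFL,DRRSVPZ}.

Next, take a solution of $S_\Theta$ in any frame. By Eqs.~(\ref{eom}), $u$ lies
in $\fm\cap\ker\vartheta$ and $\re\nabla u=0$ modulo $\ran Z$. By (S4) of
Appendix~\ref{app-super}, $u$ is locally of the form (\ref{shift}) with
$V^\flat,Z\Sigma^\flat\in\fm$. We can therefore reach $\lambda=\hat\lambda$ by a
symmetry.

Eqs.~(\ref{eom}) and (\ref{noether}) now say that $(\lambda,J,w)$ satisfies
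$E_1=E_2=0$. We run Eqs.~(\ref{flow}) backwards from these values at $s=1$. By
Eqs.~(\ref{Eflow}) we arrive at $(Z\Sigma,L_0,\Phi_0)$ with
\begin{equation}
Z(L_0-\re\nabla\Sigma)=0\,,\qquad
\bn^2L_0=Y\big(\Phi_0+\hf R(Z\Sigma,\Sigma)\big)\,.
\end{equation}
Thus $L_0-\re\nabla\Sigma$ defines a linear superfield with values in
$\ker Z/\ran Y$. By (S4), after shifting $\Sigma$ within $\ker Z$, it equals
$YU$ for some real $U$. The chiral superfield
$\Phi_0+\hf R(Z\Sigma,\Sigma)-\bn^2U$ then lies in $\ker Y$, and (S4) removes it
by a shift of $U$ within $\ker Y$. We have recovered Eqs.~(\ref{init}) with
$\Gamma=0$, using only symmetries of $S_\Theta$. So all of Eqs.~(\ref{duality})
hold, and we have a solution of the full action $S$.

Finally, $S$ depends on the frame only through $\la\lambda,\hat\lambda\ra$,
where $\hat\lambda$ is the projection of $\lambda$ onto the graph of $f$ along
$\fm$. In another frame the projection is $\hat\lambda+bu$, for some linear map
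$b$ into the graph. As the graph is Lagrangian, the integrand changes by
$-\la u,bu\ra$. This is quadratic in $u$, so at $u=0$ it affects no equation of
motion, including that of the Weyl multiplet.

We have reached our third result. \emph{In any frame, every solution of
$S_\Theta$ can be brought locally, by symmetries of $S_\Theta$, to a solution of
$S$ that obeys Eqs.~(\ref{duality}). These solutions are the same in all frames.
They are precisely the solutions of the standard gauged supergravity, extended
to the whole hierarchy.}

\section{Summary and conclusions}
\label{sec-concl}

Off-shell local $N=1$ supersymmetry imposes no condition on a four-dimensional
hierarchy of 1- to 4-forms beyond its bosonic consistency. The whole
supersymmetric system is described by $\lambda_\alpha$, $L$ and $\Phi$, subject
to the two equations $E_1=E_2=0$. For the hierarchy of a general gauging we have
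also found an action containing all the multiplets. Together with
Section~\ref{sec-duality}, this establishes the conjecture of Ref.~\cite{HHO}
and provides the action with local couplings called for in Refs.~\cite{HHO,HMO}.

Substituting Eqs.~(\ref{duality}) in Eqs.~(\ref{F}), (\ref{H}), (\ref{G}) and
(\ref{rules}) gives the component duality relations and the on-shell rules with
all their fermionic terms. Several features of the lowest-order analysis of
Ref.~\cite{HHO} are then explained or completed:
\begin{enumerate}
\item The 3-forms $C_A{}^M$ transform into $J_A\lambda^M$ and not into the
gravitino, because $\Phi_A{}^M=0$. Off shell they have a gravitino term, just
like the $C_u$.
\item For any gauging, $\Delta D_{AB}$ is proportional to
$J_{[A}\cD_\alpha J_{B]}$, $\Delta D_u{}^M$ is proportional to
$\lambda^M\bar w_u$, and $\Delta D_E{}^{NP}$ vanishes. The variation
$\Delta D^{NPQ}$ is cubic in the gauginos, and so is invisible at lowest order.
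\item The 4-forms $D^M$ are the Lagrange multipliers for the gauge invariance of
the superpotential, as suggested in Ref.~\cite{HHO}.
\item For a symmetry with $k_A=0$ one finds
$H_A=-2\nu^{\alpha\da}T_A(\lambda_\alpha,\bar\lambda_\da)$. The corresponding
2-form is dual to a gaugino bilinear, as was also anticipated there.
\end{enumerate}

Some matters lie outside this work. We have shown that the compensating
transformations $\mu$ and $\gamma$ of Section~\ref{sec-gauge} exist, but we have
not written them in closed form. We have not considered anomalies, which modify
the representation constraint, or global questions such as the quantization of
$\Theta$. A natural next step is to couple supermembranes to the 3-form
multiplets of Eq.~(\ref{action}), so as to describe supersymmetric domain-wall
sources in the gauged theory.

\appendix

\section{Conformal superspace}
\label{app-super}

Signs are governed by the sum of the form degree and the Grassmann parity, so
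$e^{\alpha\da}$ is odd and $\psi^\alpha$ is even. Complex conjugation exchanges
dotted and undotted indices and \emph{does not reverse the order of factors}.
Both kinds of indices obey $\xi_\alpha=\varepsilon_{\alpha\beta}\xi^\beta$ and
$\xi^\alpha=\varepsilon^{\alpha\beta}\xi_\beta$, with
$\varepsilon^{12}=\varepsilon_{21}=1$. Suppressed indices are contracted as in
$\xi\eta=\xi^\alpha\eta_\alpha=\xi_2\eta_1-\xi_1\eta_2$. For example,
$\cD\lambda=\cD^\alpha\lambda_\alpha$, $\bD^2=\bD^\da\bD_\da$ and
$T(\lambda,\lambda)=T(\lambda^\alpha,\lambda_\alpha)$. We write $\nabla$ for the
derivatives $\cD$ without the Yang--Mills connection.

We use the following facts about $N=1$ conformal superspace coupled to
Yang--Mills fields. For (S1)--(S3) see Refs.~\cite{Butter,KYY}, and for (S4)
Refs.~\cite{Gates,Yok}.

\begin{description}
\item[(S1)] For any off-shell Weyl and Yang--Mills multiplets,
$\fD e^{\alpha\da}=\psi^\alpha\bar\psi^\da$, $\fD\psi^\alpha=O(e^2)$, and
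\begin{equation}
\label{alg}
\{\cD_\alpha,\cD_\beta\}=0\,,\qquad\{\cD_\alpha,\bD_\da\}=-\cD_{\alpha\da}\,,\qquad
[\cD_{\alpha\da},\bD_\db]=\varepsilon_{\da\db}\cW_\alpha\,.
\end{equation}
The operator $\cW_\alpha$ is the sum of the Yang--Mills spinor field strength, a
Lorentz generator contracted with the totally symmetric super-Weyl tensor, and
special superconformal generators. Special supersymmetry annihilates primary
superfields and $e$, and shifts $\psi$ by a term linear in $e$.

\item[(S2)] A chiral primary superfield $\Psi$, scalar or undotted spinor, is
determined by the arbitrary components $\Psi|,\cD_\alpha\Psi|,\cD^2\Psi|$. A
real one is determined by the arbitrary components $L|$, $\cD_\alpha L|$,
$[\cD_\alpha,\bD_\da]L|$, $\bD^2L|$, $\cD_\alpha\bD^2L|$ and $\re\cD^2\bD^2L|$.

\item[(S3)] The $F$-term $[\Psi]_F$ of a chiral primary of weight 3 is
superconformally invariant. It can be normalized so that
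$[U]_D\equiv[\bn^2U]_F$ is real for a real primary $U$ of weight 2. In
particular, the $D$-term of a primary divergence $\nabla^\alpha\chi_\alpha$
vanishes.

\item[(S4)] Locally, for neutral primary superfields of the weights used above:
a chiral $\lambda_\alpha$ with $\re\nabla\lambda=0$ equals
$-\ihf\bn^2\nabla_\alpha V$ with $V$ real; a real $L$ with $\bn^2L=0$ equals
$\re\nabla\Sigma$ with $\Sigma_\alpha$ chiral; and any chiral $\Phi$ equals
$\bn^2U$ with $U$ real.
\end{description}

Eqs.~(\ref{alg}) imply the operator identity
\begin{equation}
\cW_\alpha=[\bD_{\dot1},\{\cD_\alpha,\bD_{\dot2}\}]
=-\hf\bD^2\cD_\alpha-\hf\cD_\alpha\bD^2-\bD^\da\cD_\alpha\bD_\da\,.
\end{equation}
It follows that
$\cD^\alpha\bD^2\cD_\alpha+\cD^\alpha\cW_\alpha+\cW^\alpha\cD_\alpha$ is a
self-conjugate operator. On primary scalars of weight 0 the gravitational part
of $\cW_\alpha$ drops out of both expressions. For chiral $\Lambda$ and real $V$
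we get
\begin{gather}
\label{chiralid}
\bD^2\cD_\alpha\Lambda=-2X_{\lambda_\alpha}\Lambda\,,\\
\label{reality}
\im\big(\cD^\alpha\bD^2\cD_\alpha V+2X_{\lambda^\alpha}\cD_\alpha V
+X_{\cD\lambda}V\big)=0\,.
\end{gather}

The forms used in Section~\ref{sec-susy} are
\begin{equation}
\label{basic}
\begin{gathered}
\pi^\alpha=e^{\alpha\da}\bar\psi_\da\,,\qquad h=\pi^\alpha\psi_\alpha\,,\qquad
\sigma^{\alpha\beta}=e^{\alpha\dot\gamma}e^\beta{}_{\dot\gamma}\,,\\
\nu^{\alpha\da}=\tfrac13\sigma^{\alpha\beta}e_\beta{}^\da\,,\qquad
\omega=\tfrac14e^{\alpha\da}\nu_{\alpha\da}\,.
\end{gathered}
\end{equation}
Here $h$ is real, $\nu$ is anti-Hermitian and $\omega$ is imaginary. With
$\pi^2\equiv\pi^\alpha\pi_\alpha=\bar\sigma^{\da\db}\bar\psi_\da\bar\psi_\db$,
they satisfy
\begin{equation}
\tau\pi^\alpha=\tau h=h^2=0\,,\qquad
\tau\sigma^{\alpha\beta}=-2\psi^{(\alpha}\pi^{\beta)}\,,\qquad
\pi^\alpha\pi^\beta=-\hf\varepsilon^{\alpha\beta}\pi^2\,.
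\end{equation}

A Lorentz-covariant equation of definite degrees in $\psi$ and $\bar\psi$ can be
evaluated at $\psi^\alpha=\bar\psi^\da=(1,0)$. There
$\fD=\partial/\partial\mathsf a+\cD_1+\bD_{\dot1}$, up to terms that raise the
order in $e$, and
\begin{equation}
\label{frame}
\begin{gathered}
e^{\alpha\da}=\begin{pmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{pmatrix},\quad
\sigma^{\alpha\beta}=\begin{pmatrix}-2\mathsf{ab}&\mathsf{bc}-\mathsf{ad}\\
\mathsf{bc}-\mathsf{ad}&-2\mathsf{cd}\end{pmatrix},\quad
\nu^{\alpha\da}=\begin{pmatrix}\mathsf{abc}&\mathsf{abd}\\
-\mathsf{acd}&-\mathsf{bcd}\end{pmatrix},\\
\pi^\alpha=(\mathsf b,\mathsf d)\,,\qquad h=\mathsf d\,,\qquad
\pi^\alpha\pi_\alpha=-2\mathsf{bd}\,,\qquad\omega=-\mathsf{abcd}\,.
\end{gathered}
\end{equation}
Conjugation exchanges $\mathsf b$ and $\mathsf c$.

The cohomology of $\tau$ is given in Lemma~2.4 of Ref.~\cite{Brandt}. Up to a
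$\tau$-exact term, every $\tau$-closed polynomial in $e,\psi,\bar\psi$ is the
sum of a polynomial in $(\bar\psi,\pi)$, a polynomial in $(\psi,\bar\pi)$ and a
multiple of $h$. We need two consequences:
\begin{description}
\item[(T1)] A $\tau$-closed term is $\tau$-exact if it is of order $e^3$, or if
it is of order $e^2$ and contains both $\psi$ and $\bar\psi$.
\item[(T2)] $\tau$ is injective on terms of order $e^4$, and on terms of order
$e^2$ or $e^3$ with at most one fermionic vielbein.
\end{description}

\section{Potentials and covariant variations}
\label{app-pot}

We recall here some standard properties of tensor hierarchies
(cf.~Refs.~\cite{dWS,GHP}). They follow from using Eqs.~(\ref{BI}) on a space
with one extra coordinate $s$. Let us write these equations as
$\fD\cF=\mathcal P(\cF)$. For field strengths $\cF+ds\,\alpha$, and a connection
with no $ds$ component, their $ds$ part is
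\begin{equation}
\label{ode}
\partial_s\cF=\fD\alpha+\alpha\cdot\frac{\partial\mathcal P}{\partial\cF}\,.
\end{equation}

To construct field strengths from consistent Bianchi identities, we solve
Eq.~(\ref{ode}) with $\alpha=\cA$, connection $sA$, and $\cF=0$ at $s=0$. The
system is triangular, so its solution is polynomial. By consistency,
$\fD\cF-\mathcal P(\cF)$ obeys a linear homogeneous equation in $s$, and hence
vanishes. At $s=1$ we obtain $F=dA+\hf A\circ A+ZB$ and its higher analogues.

A family of potentials $\cA_s$, regarded as forms on the larger space, has field
strengths $\cF+ds\,\Delta\cA$. This defines the covariant variations
$\Delta\cA$. They equal $\delta\cA=\partial_s\cA$ plus terms containing
variations of potentials of lower degree. For the potentials of Ref.~\cite{HHO},
for instance, $\Delta B=\delta B-T(A,\delta A)$.

The gauge transformations are obtained by giving the potentials $ds$ components,
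which are the gauge parameters, and requiring that the field strengths have
none. Pulling $\cA$ back by the flow of a vector field $\xi$ then shows that its
Lie derivative is, up to a gauge transformation, the variation with
$\Delta\cA=\iota_\xi\cF$.

Finally, let $\cF$ solve Eqs.~(\ref{BI}) in superspace and restrict to the field
strengths of given spacetime potentials. Let $r_s(x,\theta)=(x,s\theta)$, and
put the Yang--Mills connection in radial gauge in $\theta$. The pullback of
$\cF$ to the larger space is $r_s^*\cF+ds\,\alpha$. The triangular system
$\Delta\cA_s=\alpha$ is solved by successive integrations, starting from the
spacetime potentials. Both $\cF(\cA_s)$ and $r_s^*\cF$ then satisfy
Eq.~(\ref{ode}), with the same connection and the same initial value. Hence
$\cA_1$ are superform potentials for $\cF$ that extend the given ones.

\end{document}
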